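\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Nnum}{\mathbb N}
\newcommand{\Znum}{\mathbb Z}
\newcommand{\Rnum}{\mathbb R}
\newcommand{\Cnum}{\mathbb C}
\newcommand{\quot}{\mathcal C}
\newcommand{\Sec}{\mathcal S}
\newcommand{\Agr}{\mathcal E_0}
\newcommand{\Lip}{\mathcal F_\vartheta}
\newcommand{\tOp}{\mathcal L}
\newcommand{\Coh}{\mathcal H}
\newcommand{\dom}{P^\vee_+}
\newcommand{\sdom}{P^\vee_{++}}
\newcommand{\dist}{d_\vartheta}
\newcommand{\spT}{\sigma_{\mathrm T}}
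\newcommand{\spp}{\sigma_{\mathrm p}}

\begin{document}

\title[Transfer operators on buildings: a short proof]
{A short proof of the spectral theorem for transfer operators on compact
quotients of Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilgert, Kahl and Weich attach commuting transfer operators to a compact quotient
of a Euclidean building and show that, beyond a critical radius, their Taylor
spectrum consists of joint eigenvalues. We give a short proof, which divides out
the functions of the base chamber and applies a Neumann series. We also show that,
for thick buildings, the critical radius itself can be included if and only if the
rank is one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The resonances of an expanding dynamical system are the isolated eigenvalues of its
transfer operator on a space of sufficiently regular functions. For subshifts of
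finite type their theory is classical \cite{PP90,Bal00}. It covers the
non-backtracking shift on a finite graph, where the resonant states depend only on
the first edge of a path \cite{BHW25}. In higher rank one needs a joint spectrum of
several operators, and Guedes Bonthonneau, Guillarmou, Hilgert and Weich \cite{BGHW}
used that of Taylor \cite{Tay70} to define resonances of Anosov actions.

The higher rank analogues of finite regular graphs are compact quotients of
Euclidean buildings. Their symbolic dynamics was studied by Mozes \cite{Moz95} and by
Robertson and Steger \cite{RS99}, and commuting translation operators on their
chambers by Deitmar, Kang and McCallum \cite{DKM}. Resonances were introduced in
this setting by Hilgert, Kahl and Weich \cite{HKW26}. The purpose of this article is
to simplify the proof of their main theorem.

The setting is that of \cite{HKW26}; full definitions are given in the later
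sections. Let $\quot$ be a compact local building, that is, a finite simplicial
complex with a type-preserving covering $p\colon\Delta\to\quot$ by a locally finite,
strongly regular Euclidean building of irreducible type and rank $n$. The monoid
$\dom$ of dominant coweights acts by shifts on the space $\Sec(\quot)$ of sectors in
$\quot$. For $0<\vartheta<1$ this space carries an ultrametric $\dist$, and averaging
over preimages defines commuting operators $\tOp_\mu$, $\mu\in\dom$, on the Banach
space $\Lip$ of Lipschitz functions. Their Taylor spectrum $\spT(\tOp)$ and their
joint point spectrum $\spp(\tOp)$ are sets of characters $\chi$ of $\Cnum[\dom]$. We
put
\[
|\chi|\coloneqq\sup\{|\chi(\mu)| : \mu\in\sdom\},
\]
where $\sdom$ is the set of strongly dominant coweights. Let $F\subset\Lip$ be the
finite-dimensional space of functions which depend only on the restriction of a
sector to the fundamental chamber.

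\begin{thm}[Hilgert--Kahl--Weich]\label{thm:main}
For every compact local building and every $0<\vartheta<1$,
\[
\spT(\tOp)\cap\{\chi : |\chi|>\vartheta\}\subset\spp(\tOp).
\]
The set on the left has at most $\dim F$ elements, and their joint eigenspaces lie
in $F$.
\end{thm}

The same argument gives the finer results of \cite[Section~7.4]{HKW26} on submonoids
and on Taylor cohomology; see Theorem~\ref{thm:cohomology}.

One point in the statement needs care. What is proved in \cite[Section~7.4]{HKW26} is
the inclusion for $|\chi|>\vartheta$, as above, but \cite[Theorem~1.1]{HKW26} is
printed with $|\chi|\ge\vartheta$. In that form it is false in higher rank.

\begin{thm}\label{thm:critical}
Suppose that $\Delta$ is thick, and let $0<\vartheta<1$.
\begin{enumerate}[\rm(i)]
\item If $n=1$, every character with $|\chi|=\vartheta$ belongs to $\spp(\tOp)$.
\item If $n\ge2$, there is a character $\chi\in\spT(\tOp)\setminus\spp(\tOp)$ with
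$|\chi|=\vartheta$.
\end{enumerate}
\end{thm}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in
\cite{HKW26}. It combines a Lasota--Yorke inequality with finite rank approximations
to obtain quasi-compactness from Hennion's theorem \cite{Hen93}. It then reduces the
Koszul complex by Riesz projectors and locates the generalized eigenspaces by a
further approximation argument. We replace these steps by one observation. If the
Lipschitz constant is measured only between sectors with the same base chamber, then
it is a complete norm on $\Lip/F$, and in this norm
\[
\|\tOp_\mu\|_{\Lip/F}\le\vartheta\qquad(\mu\in\sdom).
\]
For $|\chi(\mu)|>\vartheta$ the operator $\tOp_\mu-\chi(\mu)$ is therefore invertible
on $\Lip/F$, and what remains is linear algebra in $F$.

The idea of pairing the preimages of two nearby sectors, and the resulting
contraction of distances, are taken from \cite[Sections~5.3 and~6.2]{HKW26}, which
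follow the classical argument for subshifts. We reprove both directly from the
extension theorem for Weyl isometries, without the building at infinity or
directional distances. The algebraic Lemma~\ref{lem:koszul} is standard and is also
used in \cite{BGHW,HKW26}. No result of \cite{HKW26} is assumed.

The article is organized as follows. Section~\ref{sec:buildings} fixes notation and
states the three textbook properties of buildings that we use.
Section~\ref{sec:dynamics} constructs the pairing, Section~\ref{sec:transfer} derives
the bound on $\Lip/F$, and Section~\ref{sec:spectra} proves Theorem~\ref{thm:main}.
Section~\ref{sec:critical} proves Theorem~\ref{thm:critical} and is not needed for
the rest.

\section{Euclidean Buildings}\label{sec:buildings}

\subsection{Root Systems and Types}

Let $R$ be an irreducible, possibly non-reduced root system in a Euclidean space
$\mathbb E$, with simple roots $\beta_1,\dots,\beta_n$, positive roots $R^+$, Weyl
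group $W_0$ and fundamental coweights $\varpi_1,\dots,\varpi_n$. In the coordinates
$x_i=\langle\beta_i,x\rangle$, the fundamental sector and the sets of coweights are
\[
\Sec_0=\Rnum_{\ge0}^n,\qquad P^\vee=\Znum^n,\qquad
\dom=\Znum_{\ge0}^n,\qquad \sdom=\Znum_{\ge1}^n .
\]
We write $|x|=\sum_i|x_i|$, and $x\le y$ if $y-x\in\Sec_0$. The \emph{walls}
$\{\langle\alpha,\cdot\rangle=m\}$, with $\alpha\in R^+$ and $m\in\Znum$, cut
$\mathbb E$ into the Coxeter complex $\Sigma$. Its fundamental chamber is
\[
C_0=\{x : 0\le\langle\alpha,x\rangle\le1\text{ for all }\alpha\in R^+\}.
\]
Since the highest root involves every simple root, $|x|\le1$ on $C_0$.

A permutation $\tau$ of the vertex types $\{0,\dots,n\}$ is \emph{type-rotating} if it
is induced by an element of $P^\vee\rtimes W_0$. A simplicial map is type-rotating if
it changes types by such a $\tau$. Two maps with the same $\tau$ which send a simplex
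to the same simplex agree on it pointwise.

Throughout, $\Delta$ is a building with apartments isomorphic to $\Sigma$, equipped
with its maximal system of apartments. It is locally finite and strongly regular:
every chamber has the same finite number $q_i\ge1$ of $i$-adjacent chambers, and
$q_{\tau(i)}=q_i$ for type-rotating $\tau$. Thickness, meaning that all $q_i\ge2$, is
assumed only in Section~\ref{sec:critical}.

\subsection{Charts}

A \emph{chart} is a type-rotating isomorphism of $\Sigma$ onto an apartment of
$\Delta$. Let $\delta$ denote the Weyl distance of chambers, in $\Sigma$ as well as in
$\Delta$. We use the following facts.

\begin{enumerate}[(P1)]
\item Let $i_1\dots i_r$ be a reduced word for $w$. Then $\delta(c,d)=w$ if and only
if there is a non-stuttering gallery of this type from $c$ to $d$, and this gallery is
unique \cite[Proposition~4.81 and Chapter~5]{AB08}. Hence, for fixed $d$, there are
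$q_{i_1}\cdots q_{i_r}$ such chambers $c$. Moreover,
$\delta(c,e)=\delta(c,d)\delta(d,e)$ whenever the length of this product is the sum of
the lengths of its factors.
\item Let $\tau$ be type-rotating. A map from a set of chambers of $\Sigma$ to the
chambers of $\Delta$ which transforms Weyl distances by $\tau$ extends to a chart with
permutation $\tau$. This is \cite[Theorem~5.73]{AB08}, composed with an element of
$P^\vee\rtimes W_0$.
\item $\Delta$ has a CAT(0) metric for which charts are isometric embeddings
\cite[Theorem~11.16]{AB08}. As geodesics are unique, the set where two charts agree is
convex.
\end{enumerate}

\begin{lem}\label{lem:glue}
Let $f$ be a chart, $Y$ a set of chambers of $\Sigma$, and $C\in Y$. Let $C'$ be a
chamber of $\Sigma$ such that no wall separates $C$ both from $C'$ and from a member of
$Y$. If $c$ is a chamber with $\delta(c,fC)=\delta(fC',fC)$, then some chart agrees
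with $f$ on $Y$ and maps $C'$ to $c$.
\end{lem}

\begin{proof}
The length of a Weyl distance in $\Sigma$ is the number of separating walls. So for
$D\in Y$ the lengths add in $\delta(fC',fD)=\delta(fC',fC)\,\delta(fC,fD)$, and (P1)
gives $\delta(c,fD)=\delta(fC',fD)$. Apply (P2) to the map $D\mapsto fD$,
$C'\mapsto c$.
\end{proof}

\section{Dynamics on Sectors}\label{sec:dynamics}

\subsection{Sectors and their Distance}

The definitions and results of this section apply to $\Delta$ itself as well as to
$\quot$.

\begin{defi}[Sectors]
A \emph{sector} is a locally injective, type-rotating simplicial map
$s\colon\Sec_0\to\quot$. For sectors $s,t$ let $\Agr(s,t)$ be the connected component
of $0$ in $\{x: s(x)=t(x)\}$, or the empty set if $s(0)\ne t(0)$. Put
\[
k(s,t)\coloneqq\inf\{|\lambda| : \lambda\in\dom\setminus\Agr(s,t)\},\qquad
\dist(s,t)\coloneqq\vartheta^{k(s,t)},
\]
with $\vartheta^\infty=0$. We write $s\sim t$ if $s$ and $t$ agree pointwise on $C_0$.
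\end{defi}

Since $\Sec_0$ is simply connected, a sector lifts to $\Delta$, and the lift is
determined by its value at any one point. A sector of $\Delta$ extends to a chart.
Indeed, a minimal gallery between two chambers of $\Sec_0$ stays in $\Sec_0$, and its
image is non-stuttering by local injectivity, so (P1) and (P2) apply.

\begin{lem}\label{lem:agree}
Let $s,t$ be sectors with lifts $\tilde s,\tilde t$ such that
$\tilde s(0)=\tilde t(0)$.
\begin{enumerate}[\rm(i)]
\item The set $\Agr(s,t)$ is convex and equals $\{x:\tilde s(x)=\tilde t(x)\}$.
\item If $s\sim t$, $y\in\Agr(s,t)$ and $0\le x\le y$, then $x\in\Agr(s,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The set $E=\{\tilde s=\tilde t\}$ is convex by (P3), so $E\subset\Agr(s,t)$. The
converse inclusion is the uniqueness of lifts on the connected set $\Agr(s,t)$.

(ii) Here $s$ and $t$ have the same type permutation, so $E$ is a subcomplex, and it
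contains $C_0$. Suppose that $x\notin E$. A generic segment from the interior of $C_0$
to $x$ leaves $E$ through the interior of a panel. By convexity, the wall of this panel
has $E$ on one side and $x$ strictly on the other. This is impossible, because
$0,y\in E$ and $0\le\langle\alpha,x\rangle\le\langle\alpha,y\rangle$ for every
$\alpha\in R^+$.
\end{proof}

By (i), for every integer $r\ge0$,
\begin{equation}\label{eq:balls}
\dist(s,t)<\vartheta^r\iff s=t\text{ on }\{x\in\Sec_0:|x|\le r\}.
\end{equation}
Thus $\dist$ is an ultrametric, and $\dist(s,t)<\vartheta$ implies $s\sim t$.

\subsection{Shifts and their Preimages}

For $\mu\in\dom$ the \emph{shift} is $\sigma_\mu s\coloneqq s(\cdot+\mu)$. If
$\mu\in\Agr(s,t)$, then Lemma~\ref{lem:agree}(i) gives
\begin{equation}\label{eq:shift}
\Agr(\sigma_\mu s,\sigma_\mu t)=\{x\in\Sec_0 : x+\mu\in\Agr(s,t)\}.
\end{equation}

\begin{prop}\label{prop:pair}
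Let $\mu\in\dom$ and $\mu_{\min}\coloneqq\min_i\mu_i$.
\begin{enumerate}[\rm(i)]
\item The number $M_\mu\coloneqq\#\sigma_\mu^{-1}(s)$ is finite, positive and
independent of $s$.
\item If $s\sim t$, there is a bijection $s'\mapsto t'$ from $\sigma_\mu^{-1}(s)$ to
$\sigma_\mu^{-1}(t)$ such that
\[
s'\sim t',\qquad \mu\in\Agr(s',t'),\qquad
\dist(s',t')\le\vartheta^{\mu_{\min}}\dist(s,t).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Lifting with base point $\mu$ identifies the preimages of a sector with those of any
one of its lifts. By Lemma~\ref{lem:agree}(i) we may therefore work in $\Delta$. Let
$\tau$ be the type permutation of $s$ and $w=\tau(\delta(C_0-\mu,C_0))$. We claim that
\begin{equation}\label{eq:bijection}
\sigma_\mu^{-1}(s)\to\{c:\delta(c,sC_0)=w\},\qquad s'\mapsto s'C_0,
\end{equation}
is a bijection.

The map is well defined, since $s'(\cdot+\mu)$, defined on $\Sec_0-\mu$, extends to a
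chart with permutation $\tau$. It is injective, since two preimages with the same
chamber $s'C_0$ agree on $C_0$ and on $\mu+\Sec_0$, hence everywhere by
Lemma~\ref{lem:agree}(ii). For surjectivity, consider a wall
$\{\langle\alpha,\cdot\rangle=m\}$ with $\alpha\in R^+$. It can separate $C_0$ from
$C_0-\mu$ only if $m\le0$, and from a chamber of $\Sec_0$ only if $m\ge1$. So, given
$c$, Lemma~\ref{lem:glue} provides a chart $g$ extending $s$ with $g(C_0-\mu)=c$, and we
take $s'=g(\cdot-\mu)|_{\Sec_0}$. This proves the claim, and (i) follows from (P1) and
strong regularity.

If $s\sim t$, the target of \eqref{eq:bijection} is the same for $s$ and $t$. Match
the preimages $s',t'$ which belong to the same chamber. Then $s'\sim t'$ and
$s'(\mu)=t'(\mu)$. Let $\nu\in\dom$ with $|\nu|<k(s,t)+\mu_{\min}$, and put
$\lambda_i=\max(\nu_i-\mu_i,0)$. Either $\lambda=0$ or
$|\lambda|\le|\nu|-\mu_{\min}<k(s,t)$. In both cases $s$ and $t$ agree at $\lambda$, so
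$s'$ and $t'$ agree at $\lambda+\mu\ge\nu$. By Lemma~\ref{lem:agree}(ii) they agree at
$\nu$. Thus $k(s',t')\ge k(s,t)+\mu_{\min}$.
\end{proof}

\section{Transfer Operators}\label{sec:transfer}

\begin{defi}[Transfer Operators]
For $\mu\in\dom$ and $\varphi\colon\Sec(\quot)\to\Cnum$ let
\[
\tOp_\mu\varphi(s)\coloneqq\frac1{M_\mu}\sum_{s'\in\sigma_\mu^{-1}(s)}\varphi(s').
\]
\end{defi}

These averages do not increase $\|\cdot\|_\infty$. From
$\sigma_{\mu+\nu}=\sigma_\mu\sigma_\nu$ and Proposition~\ref{prop:pair}(i) we get
$M_{\mu+\nu}=M_\mu M_\nu$ and $\tOp_{\mu+\nu}=\tOp_\mu\tOp_\nu$.

\begin{defi}[Function Spaces]
Let $\Lip$ be the Banach space of Lipschitz functions on $(\Sec(\quot),\dist)$, with
norm $\|\varphi\|_\vartheta=|\varphi|_\vartheta+\|\varphi\|_\infty$, where
$|\varphi|_\vartheta$ is the Lipschitz constant. Let $[\varphi]\in[0,\infty]$ be the
least constant such that
\[
|\varphi(s)-\varphi(t)|\le[\varphi]\,\dist(s,t)\qquad\text{whenever }s\sim t,
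\]
and let $F\coloneqq\{\varphi:[\varphi]=0\}$.
\end{defi}

The space $F$ consists of the functions of $s|_{C_0}$. It does not depend on
$\vartheta$, and it is finite-dimensional because $\quot$ is finite. Since
$s\not\sim t$ implies $\dist(s,t)\ge\vartheta$, we have
\begin{equation}\label{eq:norms}
[\varphi]\le\|\varphi\|_\vartheta\le[\varphi]+(1+2\vartheta^{-1})\|\varphi\|_\infty .
\end{equation}
In particular $F\subset\Lip$.

\begin{prop}\label{prop:quotient}
Each $\tOp_\mu$ is bounded on $\Lip$ and preserves $F$. If $\mu\in\sdom$ and
$|z|>\vartheta$, then $\tOp_\mu-z$ is invertible on $\Lip/F$.
\end{prop}

\begin{proof}
For $s\sim t$, summing over the pairs of Proposition~\ref{prop:pair} gives
\[
|\tOp_\mu\varphi(s)-\tOp_\mu\varphi(t)|
\le\frac1{M_\mu}\sum_{(s',t')}|\varphi(s')-\varphi(t')|
\le\vartheta^{\mu_{\min}}[\varphi]\,\dist(s,t).
\]
Hence $[\tOp_\mu\varphi]\le\vartheta^{\mu_{\min}}[\varphi]$. Together with
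\eqref{eq:norms} this proves the first assertion.

Given $\varphi\in\Lip$, let $\varphi_0\in F$ agree with $\varphi$ at one point of each
$\sim$-class. Then $\|\varphi-\varphi_0\|_\infty\le[\varphi]$, so \eqref{eq:norms}
yields
\[
[\varphi]\le\inf_{\psi\in F}\|\varphi-\psi\|_\vartheta\le(2+2\vartheta^{-1})[\varphi].
\]
Thus $[\,\cdot\,]$ is a complete norm on $\Lip/F$. For $\mu\in\sdom$ the corresponding
operator norm of $\tOp_\mu$ is at most $\vartheta$, and the Neumann series inverts
$\tOp_\mu-z$.
\end{proof}

\section{Joint Spectra}\label{sec:spectra}

\subsection{The Koszul Complex}

Let $H\subset\dom$ be a submonoid with generators $h_1,\dots,h_m$, and let $\chi$ be a
character of $\Cnum[H]$. The elements $a_j=h_j-\chi(h_j)$ of $\Cnum[H]$ generate the
ideal $\ker\chi$.

\begin{defi}[Taylor Spectrum]
For a $\Cnum[H]$-module $V$, let $\Coh^\bullet(\chi,V)$ be the cohomology of the Koszul
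complex $\Lambda^\bullet\Cnum^m\otimes V$ with differential
\[
\partial(\omega\otimes v)=\sum_{j=1}^m(e_j\wedge\omega)\otimes a_jv .
\]
The character $\chi$ lies in the \emph{Taylor spectrum} of $V$ if
$\Coh^\bullet(\chi,V)\ne0$. It is a \emph{joint eigenvalue} if the joint eigenspace
$\Coh^0(\chi,V)=\bigcap_j\ker a_j$ is non-zero.
\end{defi}

The transfer operators make $F$, $\Lip$ and $\Lip/F$ into $\Cnum[H]$-modules. The
sets $\spT(\tOp)$ and $\spp(\tOp)$ are obtained for $V=\Lip$, $H=\dom$ and
$h_j=\varpi_j$. We include a proof of the following well-known lemma; compare
\cite{Tay70,BGHW}.

\begin{lem}\label{lem:koszul}
We have $\Coh^\bullet(\chi,V)=0$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item some $a\in\ker\chi$ acts bijectively on $V$;
\item $V$ is finite-dimensional and $\Coh^0(\chi,V)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $a=\sum_ja_jb_j$ with $b_j\in\Cnum[H]$, and put
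$\kappa=\sum_j\iota_j\otimes b_j$, where $\iota_j$ is contraction with the $j$-th dual
basis vector. Then $\partial\kappa+\kappa\partial=1\otimes a$. So $a$ induces a map on
cohomology which is both zero and bijective.

(ii) Split $V$ into the joint generalized eigenspaces of $a_1,\dots,a_m$. Commuting
nilpotent operators on a non-zero space have a common non-zero null vector. So on each
summand some $a_j$ is invertible, and (i) applies.
\end{proof}

\subsection{Application to Transfer Operators}

\begin{thm}\label{thm:cohomology}
Suppose that $|\chi(\mu)|>\vartheta$ for some $\mu\in H\cap\sdom$. Then the inclusion
$F\subset\Lip$ induces isomorphisms
\[
\Coh^i(\chi,F)\cong\Coh^i(\chi,\Lip)\qquad\text{for all }i.
\]
In particular, the joint eigenspace of $\chi$ lies in $F$, and $\chi$ is in the Taylor
spectrum of $\Lip$ if and only if it is a joint eigenvalue on $F$.
\end{thm}

\begin{proof}
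By Proposition~\ref{prop:quotient}, the element $\mu-\chi(\mu)$ of $\ker\chi$ acts
bijectively on $\Lip/F$. Hence $\Coh^\bullet(\chi,\Lip/F)=0$ by
Lemma~\ref{lem:koszul}(i). The long exact cohomology sequence of
\[
0\to F\to\Lip\to\Lip/F\to0
\]
gives the isomorphisms. The remaining assertions follow from the case $i=0$ and from
Lemma~\ref{lem:koszul}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:cohomology} with $H=\dom$, and note that there are at most
$\dim F$ joint eigenvalues on $F$.
\end{proof}

\begin{rem}
The groups $\Coh^i$ are the groups $\operatorname{Ext}^i\cong\operatorname{Tor}_{m-i}$
of \cite[Section~7]{HKW26}, and $F$ takes the place of the space called $F_1$ there.
Read literally, the definition of $F_1$ gives the functions of $s(0)$, which do not
form an invariant space even for graphs. The proof of invariance in \cite{HKW26} uses
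agreement on all of $C_0$, as in our definition of $F$.
\end{rem}

\section{The Critical Radius}\label{sec:critical}

In this section $\Delta$ is thick, and we write $z_i=\chi(\varpi_i)$. By
\eqref{eq:balls} the shifts are continuous and $\Sec(\quot)$ is totally bounded.

\subsection{Rank One}

Here the classical construction of eigenfunctions for subshifts
\cite{PP90,Bal00} applies.

\begin{proof}[Proof of Theorem~\ref{thm:critical}\,{\rm(i)}]
Write $\sigma=\sigma_{\varpi_1}$, $L=\tOp_{\varpi_1}$ and $z=z_1$, so that
$|z|=\vartheta$. By thickness $M_{\varpi_1}\ge2$. Let $\psi$ be the indicator function
of a ball which separates two preimages of some sector, and put
$g=\psi-(L\psi)\circ\sigma$. Then $g\ne0$ and $Lg=0$. By
Proposition~\ref{prop:pair} there is an integer $r$ such that $g(s)$ depends only on
$s|_{[0,r]}$. The function $\varphi=\sum_{j\ge0}z^jg\circ\sigma^j$ satisfies
$L\varphi=z\varphi$, and it is non-zero because $\varphi-z\,\varphi\circ\sigma=g$. The
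terms with $j<k(s,t)-r$ take the same value at $s$ and $t$, so
$|\varphi|_\vartheta\le2\|g\|_\infty\vartheta^{-r}/(1-\vartheta)$.
\end{proof}

\subsection{Higher Rank}

We show that $\spT(\tOp)$ contains a torus, most of whose points are not joint
eigenvalues. Put $T_j(\ell)=\{x\in\Sec_0:x_j\le\ell\}$. If $\Agr(s,t)=T_j(\ell)$ for an
integer $\ell\ge1$, then $s\sim t$ and $\dist(s,t)=\vartheta^{\ell+1}$.

\begin{lem}\label{lem:branch}
Let $1\le j\le n$, let $\ell\ge1$ be an integer, and let $\mu,\nu\in\dom$.
\begin{enumerate}[\rm(i)]
\item For every sector $s$ there is a sector $t$ with $\Agr(s,t)=T_j(\ell)$.
\item For such $s,t$, the pairs of Proposition~\ref{prop:pair} satisfy
$\dist(s',t')=\vartheta^{\mu_j}\dist(s,t)$.
\item If $\mu\ne\nu$, the closed set $\{s:\sigma_\mu s=\sigma_\nu s\}$ is nowhere dense.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Extend a lift of $s$ to a chart $f$. Let $Y$ be the set of chambers in the
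half-space $\{x_j\le\ell\}$, and take adjacent chambers $C\in Y$ and $C'\notin Y$. By
thickness there is a third chamber $c$ on the panel $fC\cap fC'$.
Lemma~\ref{lem:glue} gives a chart $g$ which equals $f$ on $Y$ and maps $C'$ to $c$.
The convex set $\{f=g\}$ contains the half-space and misses the interior of $C'$, so it
equals the half-space. Take $t=p\circ g|_{\Sec_0}$.

(ii) By \eqref{eq:shift}, the sets $E=\Agr(s',t')$ and $T=T_j(\ell+\mu_j)$ have the same
intersection with $\mu+\Sec_0$. Hence $T\subset E$ by Lemma~\ref{lem:agree}(ii). Let
$x\in T$ have the coordinates $x_j=\ell+\mu_j$ and $x_i=2\mu_i$ for $i\ne j$. If there
were a point $y\in E\setminus T$, the midpoint of $x$ and $y$ would lie in
$E\cap(\mu+\Sec_0)$ but not in $T$. So $E=T$.

(iii) Let $\sigma_\mu s=\sigma_\nu s$. Choose $j$ with $\mu_j\ne\nu_j$, and $t$ as in
(i) with $\ell>\max(\mu_j,\nu_j)$. By \eqref{eq:shift},
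\[
\Agr(\sigma_\mu s,\sigma_\mu t)=T_j(\ell-\mu_j)\ne T_j(\ell-\nu_j)
=\Agr(\sigma_\nu s,\sigma_\nu t).
\]
Thus $\sigma_\mu t\ne\sigma_\nu t$, and $t\to s$ as $\ell\to\infty$.
\end{proof}

\begin{prop}\label{prop:torus}
If $|z_1|=\vartheta$ and $|z_2|=\dots=|z_n|=1$, then $\chi\in\spT(\tOp)$.
\end{prop}

\begin{proof}
Suppose not. Then the last Koszul differential is surjective. By the open mapping
theorem there is a constant $K$ such that every $\varphi$ with
$\|\varphi\|_\vartheta\le3$ can be written as
\begin{equation}\label{eq:coboundary}
\varphi=\sum_{i=1}^n(z_i^{-1}\tOp_{\varpi_i}-1)\psi_i,\qquad
\|\psi_i\|_\vartheta\le K.
\end{equation}
Fix an integer $N>2nK$ and let $Q=\{0,\dots,N-1\}^n\subset\dom$. By
Lemma~\ref{lem:branch}(iii) there is a sector $s$ whose shifts $\sigma_\mu s$,
$\mu\in Q$, are distinct. The fibres $\sigma_\mu^{-1}(s)$, $\mu\in Q$, are then
disjoint, because $\sigma_\mu u=s=\sigma_\nu u$ implies
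$\sigma_\nu s=\sigma_\mu s$. Choose $\ell\ge1$ so large that distinct points in the
union of these fibres have distance greater than
$\varepsilon\coloneqq\vartheta^{\ell+1}$, and choose $t$ with $\Agr(s,t)=T_1(\ell)$.

For every $\mu\in\dom$, paired preimages of $s$ and $t$ have distance exactly
$\varepsilon\vartheta^{\mu_1}=\varepsilon|\chi(\mu)|$, by Lemma~\ref{lem:branch}(ii).
The linear functionals
\[
A_\mu(\psi)\coloneqq\frac{\tOp_\mu\psi(s)-\tOp_\mu\psi(t)}{\varepsilon\,\chi(\mu)}
\]
therefore satisfy $|A_\mu(\psi)|\le\|\psi\|_\vartheta$.

For $\mu\in Q$ and $s'\in\sigma_\mu^{-1}(s)$ consider the ball
$\{u:\dist(u,s')<\varepsilon|\chi(\mu)|\}$. By the ultrametric inequality these balls
are disjoint and contain none of the partners $t'$ of their centres. Let $\varphi$
equal $\varepsilon\chi(\mu)$ on each such ball and vanish elsewhere. Unless $u$ and $v$
lie in the same ball we have $|\varphi(u)|\le\dist(u,v)$, so
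$\|\varphi\|_\vartheta\le3$. By construction $A_\mu(\varphi)=1$ for all $\mu\in Q$.
Inserting \eqref{eq:coboundary} and telescoping, we obtain
\[
N^n=\sum_{\mu\in Q}A_\mu(\varphi)
=\sum_{i=1}^n\sum_{\mu\in Q}\bigl(A_{\mu+\varpi_i}(\psi_i)-A_\mu(\psi_i)\bigr)
\le2nKN^{n-1}.
\]
This contradicts the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}\,{\rm(ii)}]
The characters in Proposition~\ref{prop:torus} satisfy $|\chi|=\vartheta$, and $z_2$
ranges over the whole unit circle. So it suffices to show that $L=\tOp_{\varpi_2}$ has
only countably many eigenvalues of modulus one on $\Lip$. This is an instance of a
theorem of Jamison \cite{Jam65}, and the argument is short. Let $L\varphi=z\varphi$ and
$L\psi=\zeta\psi$, where $z\ne\zeta$ have modulus one and
$\|\varphi\|_\infty=\|\psi\|_\infty=1$. Choose $r\ge1$ with $|z^r-\zeta^r|\ge1$. Then
\[
1\le\|(z^r-\zeta^r)\varphi\|_\infty
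=\|(L^r-\zeta^r)(\varphi-\psi)\|_\infty\le2\|\varphi-\psi\|_\infty .
\]
Since $\Sec(\quot)$ is totally bounded, $\Lip$ is separable for the supremum norm. A
family of functions at mutual distance at least $1/2$ is therefore countable.
\end{proof}

\begin{rem}
Thick compact local buildings exist in every rank. The group
$\mathrm{SL}_{n+1}(\mathbb Q_2)$ has a cocompact lattice \cite{BH78}. Being finitely
generated and linear, this lattice is residually finite. It thus has a subgroup of
finite index whose non-trivial elements move every vertex of the Bruhat--Tits building
by at least three edges, and the quotient by this subgroup is such a complex.
\end{rem}

\end{document}
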